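\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}

\title[The $C^\infty$ Takens theorem]{The $C^\infty$ Takens theorem and $C^\infty$ center manifolds: necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Center manifolds and the conjugacy in Takens' theorem can be chosen $C^k$ for every finite $k$, but in general not $C^\infty$. We determine exactly which center dynamics $w$ allow $k=\infty$. Every smooth germ with center dynamics $w$ has a $C^\infty$ center manifold if and only if all invariant measures of $w$ near the fixed point have zero Lyapunov exponents. Every non-resonant such germ is $C^\infty$ conjugate to a Takens normal form if and only if the Dirac mass at the fixed point is the only invariant probability measure nearby. In particular, both conclusions hold at every fixed point that is an isolated invariant set. We also prove sufficiency for vector fields and for nonautonomous systems.

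\medskip\noindent{\bf Mathematics Subject Classification:} 37D10, 37C15, 37G05, 37C60.
\end{abstract}

\maketitle

\section{Introduction}

The aim of smooth linearization is to replace a dynamical system near a fixed point by a linear one without losing differentiable information. For hyperbolic fixed points, Sternberg \cite{St} showed that a $C^\infty$ diffeomorphism without resonances is $C^\infty$ conjugate to its linear part. Takens \cite{Ta} treated germs $F$ of $C^\infty$ diffeomorphisms that also have eigenvalues on the unit circle. Let $\mu_1,\dots,\mu_r$ be the distinct moduli of the other eigenvalues. Call $F$ \emph{non-resonant} if
\begin{equation}\label{nr}
\mu_1^{m_1}\cdots\mu_r^{m_r}\notin\{1,\mu_1,\dots,\mu_r\}
\quad\text{for all integers } m_i\ge0 \text{ with } \textstyle\sum m_i\ge2 .
\end{equation}
Takens proved that for each finite $k$ such a germ is $C^k$ conjugate to a \emph{Takens normal form}
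\begin{equation}\label{tnf}
G(z,x)=\big(w(z),\Lambda(z)x\big),\qquad \Lambda(z)=\diag\big(\Lambda_s(z),\Lambda_u(z)\big).
\end{equation}
Here $z$ is the center variable, and $x=(x_s,x_u)$ collects the stable and unstable variables. We say that $F$ is of \emph{node type} if $x_s$ or $x_u$ is absent.

In contrast with Sternberg's theorem, the domain of the conjugacy shrinks as $k$ grows, and $k=\infty$ is not allowed. Van Strien \cite{vS} showed that even a $C^\infty$ center manifold may fail to exist, and Sijbrand \cite{Si} analysed how differentiability is lost away from the fixed point. The natural question is when this loss can be avoided.

Positive answers are known in special situations. Belitskii treated vector fields with one zero eigenvalue or one imaginary pair (\cite{Be86}; see also \cite{Be02}). Bonckaert \cite{Bo}, Dumortier and Roussarie \cite{DR} and Duignan \cite{Du} obtained $C^\infty$ normal forms mainly along manifolds of equilibria, with a normal part that is constant or of node type. The $C^\infty$ conjugacy theorems of \cite{BK,Ra} assume that smooth invariant manifolds and a formal conjugacy along the center manifold are already given. Center manifolds of compact invariant sets were constructed in finite smoothness in \cite{CLY,BC}. At the low end of the scale of regularity, a differentiable normal linearization without non-resonance conditions was recently found in \cite{LXZZ}.

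For nonautonomous systems, eigenvalues are replaced by the dichotomy spectrum. Cuong, Doan and Siegmund \cite{CDS} proved a Sternberg theorem in this setting. Dragi\v cevi\'c, Tang and Zhang \cite{DTZ}, whose paper is our starting point, proved a Takens theorem; see \cite{LL} for random systems. The conjugacies in \cite{CDS,DTZ} have finite smoothness.

In this paper we answer the question in terms of the ergodic theory of the center dynamics. Call a germ $F$ of a $C^\infty$ diffeomorphism an \emph{extension} of a germ $w$ if the restriction of $F$ to some $C^1$ center manifold is $C^1$ conjugate to $w$.

\begin{mainthm}
Let $w$ be a germ of a $C^\infty$ diffeomorphism of $(\R^c,0)$ such that all eigenvalues of $Dw(0)$ have modulus one.

\smallskip\noindent{\bf A.} The following are equivalent:
\begin{itemize}
\item[(A1)] every extension of $w$ has a $C^\infty$ center manifold;
\item[(A2)] every non-resonant extension of $w$ of node type is $C^\infty$ conjugate to a Takens normal form;
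\item[(A3)] in some neighborhood of $0$, all Lyapunov exponents of all ergodic invariant probability measures of $w$ are zero.
\end{itemize}
{\bf B.} The following are equivalent:
\begin{itemize}
\item[(B1)] every non-resonant extension of $w$ is $C^\infty$ conjugate to a Takens normal form;
\item[(B2)] in some neighborhood of $0$, the Dirac mass $\delta_0$ is the only invariant probability measure of $w$.
\end{itemize}
\end{mainthm}

The sufficiency statements are proved in an intrinsic form, which does not presuppose a smooth $w$. They hold for nonautonomous systems (Theorems \ref{CM} and \ref{TK}) and for vector fields (Theorem \ref{VF}). Thus a $C^\infty$ center manifold exists, and under \eqref{nr} so does a $C^\infty$ normal linearization, in each of the following cases:
\begin{itemize}
\item the fixed point is an isolated invariant set, in any dimension;
\item the system is a gradient field with an isolated critical point;
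\item the system is a vector field with center dimension at most two, and some neighborhood contains no other equilibrium and no periodic orbit.
\end{itemize}
The last case follows from the Poincar\'e--Bendixson theorem. When there is no center direction, we also obtain a necessary and sufficient condition for the nonautonomous $C^\infty$ Sternberg theorem (Theorem \ref{NS}).

We note three limits of the results. Necessity concerns the class of all extensions of $w$; a particular extension, such as a product, may of course be better. Necessity is not proved for vector fields. Finally, in the nonautonomous case we assume that the center part of the spectrum is $\{1\}$, whereas the finitely smooth theorem of \cite{DTZ} allows an interval.

There are two main difficulties. First, the usual cut-off may create new invariant measures with nonzero center exponents, and so destroy the hypothesis. We therefore gain one derivative at a time, cutting off toward a smoothing of the previous manifold, with a summable loss of domain. Second, a measure violating (A3) need not come with periodic orbits on which to place a resonance, as in van Strien's example. We overcome this by rotating the normal direction and averaging over the angle.

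Section 2 fixes the setting. Center manifolds are constructed in Section 3, and the conjugacy in Section 4. Section 5 proves necessity, and the Appendix treats vector fields.

\section{Preliminaries}

Let $\sigma$ be a homeomorphism, with a dense orbit, of a compact metric space $\Omega$, and let $E=\Omega\times\R^d$. For maps between vector bundles over $\Omega$, the symbol $D$ denotes the derivative along the fibers. Such a map is $C^k$ if its fiber derivatives up to order $k$ exist and are jointly continuous, and \emph{smooth} if it is $C^\infty$. We write $\|\cdot\|_k$ for the supremum of these derivatives, and $C^k_b$ for the maps with finite $\|\cdot\|_k$. The base point $\omega$ is usually omitted. All measures are probability measures.

\begin{df}
A \emph{system} is a smooth map $F(\omega,v)=(\sigma\omega,F_\omega(v))$, defined near the zero section, such that $F_\omega(0)=0$ and $A_\omega:=DF_\omega(0)$ is invertible. Systems $F$ and $G$ are \emph{smoothly conjugate} if $F\circ H=H\circ G$ near the zero section, for a smooth family of local diffeomorphisms $H_\omega$ fixing $0$.
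\end{df}

\begin{rmk}
A germ corresponds to the case where $\Omega$ is a point. Call a sequence $(F_n)_{n\in\Z}$ of maps of a fixed ball, with $F_n(0)=0$, \emph{uniformly smooth} if the derivatives of each order and the matrices $DF_n(0)^{-1}$ are bounded uniformly in $n$. The closure of the set of shifts of such a sequence, its \emph{hull}, is a compact space $\Omega$. The sequence thus defines a system with the same dichotomy spectrum. A smooth conjugacy of this system restricts to a uniformly smooth sequence $(H_n)$ with $F_n\circ H_n=H_{n+1}\circ G_n$.
\end{rmk}

Throughout, we assume that $1$ either is an isolated point of the dichotomy spectrum \cite{SS} of $A$ or does not belong to it. The rest of the spectrum consists of disjoint intervals $[a_i,b_i]$, $1\le i\le r$, with continuous invariant bundles $E_i$. We have $E=E^s\oplus E^c\oplus E^u$, with ranks $d_s,d_c,d_u$, and we put $E^h=E^s\oplus E^u$. There is $\lambda<1$ such that, for any $\varepsilon_0>0$, some continuous inner product makes this splitting orthogonal and gives
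\[
\|A|_{E^s}\|\le\lambda,\qquad \|A^{-1}|_{E^u}\|\le\lambda,\qquad \|A^{\pm1}|_{E^c}\|\le1+\varepsilon_0 .
\]

Let $K_\rho$ be the compact set of points whose full orbit stays in $\{|v|\le\rho\}$. By roughness of dichotomies, for small $\rho$ the bundles $E^c,E^h,E_i$ continue to continuous $DF$-invariant bundles $\cE^c,\cE^h,\cE_i$ over $K_\rho$. Their spectra lie in neighborhoods of the original ones that shrink as $\rho\to0$.

\begin{df}
Each of the first three conditions below is required for some small $\rho>0$.
\begin{itemize}
\item[(Z)] Every ergodic measure on $K_\rho$ has $d_c$ zero Lyapunov exponents, counted with multiplicity.
\item[(U)] Every invariant measure on $K_\rho$ is carried by the zero section.
\item[(N)] For each $p\ge2$, no nonzero vector of $S^p\cE^h\otimes(\R^d)^*$ over $K_\rho$ has a bounded full orbit under the cocycle induced by $DF$. Here $S^p$ is the symmetric power.
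\item[(NR)] Whenever $\sum m_i\ge2$, the interval $[\prod a_i^{m_i},\prod b_i^{m_i}]$ is disjoint from $\{1\}$ and from every $[a_j,b_j]$.
\end{itemize}
\end{df}

These conditions are invariant under smooth conjugacy, and (U) implies (Z). Condition (NR) is that of \cite{DTZ} at all orders, with center spectrum $\{1\}$. For a germ it reduces to \eqref{nr}.

\begin{rmk}\label{red}
Take coordinates in which a given $C^1$ center manifold is $\{x=0\}$. The normal component of $F$ then differs from $A|_{E^h}x$ by at most $\delta|x|$, with $\delta$ small, so $K_\rho\subset\{x=0\}$. The normal exponents are nonzero. Hence an extension of $w$ satisfies (Z), or (U), exactly when $w$ satisfies (A3), or (B2).
\end{rmk}

We need the following form of the semi-uniform subadditive ergodic theorem \cite{Sc,StSt}.

\begin{lm}\label{unif}
Let $M$ be a continuous invertible linear cocycle over a homeomorphism $g$ of a metric space, and let $B$ be compact. Suppose that every ergodic measure supported in $B$ has top exponent less than $\eta$. Then there is $n_0$ such that $\|M^{n_0}(y)\|<e^{\eta n_0}$ whenever $y,\dots,g^{n_0-1}y\in B$.
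\end{lm}

\begin{proof}
Otherwise there are orbit segments in $B$, of every length $n$, with $\|M^n\|\ge e^{\eta n}$. The equidistributed measures on them accumulate on an invariant measure $\nu$ supported in $B$. Cutting the segments into blocks of length $q$, in the $q$ possible ways, gives $\int\log\|M^q\|\,d\nu\ge\eta q$ for every $q$. By Kingman's theorem, some ergodic component of $\nu$ has top exponent at least $\eta$.
\end{proof}

In particular, suppose that $w$ is smooth and all its exponents in $B$ vanish. Then for all $k\ge1$ and $\eta>0$,
\begin{equation}\label{sub}
\|D^kw^n(z)\|\le C_{k,\eta}\,e^{\eta|n|}\quad\text{if the orbit from $z$ to $w^nz$ lies in $B$.}
\end{equation}
For $k=1$, apply the lemma to $w^{\pm1}$. For $k>1$, use the chain rule and induction on $k$.

\section{Center manifolds}

\begin{thm}\label{CM}
A system satisfying {\rm(Z)} has smooth center-stable, center-unstable and center manifolds.
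\end{thm}

We construct the center-stable manifold. Put $Y=E^s\oplus E^c$ and $Y_r=\{y\in Y:|y|\le r\}$. In this section we write $F=(P,Q)$ in the coordinates $(y,x)\in Y\oplus E^u$. Cut off $F-A$ once, so that it has compact support and a small Lipschitz constant $\delta$. Then choose $\rho$ so that $F$ is unchanged on $\{|v|\le2\rho\}$ and (Z) holds on $K_{2\rho}$.

Let $\mathcal L$ be the set of bounded continuous fiber maps $\phi:Y\to E^u$ with $\phi(0)=0$ and Lipschitz constant at most $1$. The graph transform $\Gamma\phi$ and the induced homeomorphism $w_\phi$ of $Y$ are defined by
\begin{equation}\label{gt}
Q(y,\Gamma\phi(y))=\phi(w_\phi(y)),\qquad w_\phi(y):=P(y,\Gamma\phi(y)).
\end{equation}
For small $\delta$ this is a contraction problem for $\Gamma\phi(y)$, and $\Gamma$ preserves each class $C^k_b$. Differentiating \eqref{gt} gives
\begin{align}
D\Gamma\phi&=T_\phi\,\big(D\phi(w_\phi)P_y-Q_y\big),\qquad T_\phi:=\big(Q_x-D\phi(w_\phi)P_x\big)^{-1},\label{d1}\\
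D^l\Gamma\phi&=T_\phi\,D^l\phi(w_\phi)\,(Dw_\phi)^{\otimes l}+R_l,\qquad l\ge2,\label{dl}
\end{align}
where $\|R_l\|_0$ is bounded in terms of $\|\phi\|_{l-1}$. Fix $\theta\in(\lambda,1)$. If $\varepsilon_0$ and $\delta$ are small, then $\Gamma\mathcal L\subset\mathcal L$, the bound $\|D\phi\|_0\le1/4$ is preserved, and $\|T_\phi\|\le\theta$. Moreover, $\|Dw_\phi\|$ exceeds $1$ by as little as we like, and \eqref{gt}, \eqref{d1} give
\begin{equation}\label{contr}
\begin{aligned}
\|\Gamma\psi-\Gamma\phi\|_0&\le\theta\|\psi-\phi\|_0,\\
\|D\Gamma\psi-D\Gamma\phi\|_0&\le\theta\|D\psi-D\phi\|_0+C(1+\|\phi\|_2)\|\psi-\phi\|_0 .
\end{aligned}
\end{equation}

The next lemma gains one derivative at an arbitrarily small cost.

\begin{lm}\label{gain}
Let $k\ge2$ and $0<r'<r\le\rho$. Let $\phi\in\mathcal L\cap C^k_b$ satisfy $\|D\phi\|_0<1$ and $\Gamma\phi=\phi$ on $Y_r$. Then there are maps $\tilde\phi\in\mathcal L\cap C_b^{k+1}$ with $\Gamma\tilde\phi=\tilde\phi$ on $Y_{r'}$ and with $\|\tilde\phi-\phi\|_{k-1}$ arbitrarily small.
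\end{lm}

\begin{proof}
An ergodic measure of $w_\phi$ supported in $Y_r$ lifts to the graph of $\phi$, giving an ergodic measure on $K_{2\rho}$. The tangent spaces of the graph form an invariant subbundle for this measure. The quotient cocycle is $T_\phi^{-1}$, which has $d_u$ positive exponents. By (Z) there are no other positive exponents, so all exponents of $Dw_\phi$ are at most $0$. Choose $\eta>0$ with $\theta e^{(k+2)\eta}<1$, and let $n_0$ be given by Lemma \ref{unif} for $Dw_\phi$ and $B=Y_r$.

Let $0\le\chi\le1$ be smooth, equal to $1$ on $Y_{r'}$ and supported in $Y_r$. For $\varepsilon>0$, mollify $\phi$ along the fibers and subtract the value at $0$. This yields a smooth $\psi\in\mathcal L$, with all derivatives bounded, such that $\|\psi-\phi\|_1\le\varepsilon$ and $\|\psi\|_k\le2\|\phi\|_k$. Define smooth maps
\[
\phi_0=\psi,\qquad \phi_{i+1}=\chi\,\Gamma\phi_i+(1-\chi)\psi .
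\]
Since $\chi\Gamma\phi=\chi\phi$, we have
\[
\phi_{i+1}-\phi=\chi(\Gamma\phi_i-\Gamma\phi)+(1-\chi)(\psi-\phi).
\]
By \eqref{contr} and induction, for small $\varepsilon$ all $\phi_i$ lie in $\mathcal L$ and satisfy
\[
\|\phi_i-\phi\|_0\le\varepsilon,\qquad \|D\phi_i-D\phi\|_0\le C_1\varepsilon,
\]
with $C_1$ independent of $i$ and $\varepsilon$. The iteration contracts the norm $\|\cdot\|_0$. Hence $\phi_i$ converges uniformly to some $\tilde\phi\in\mathcal L$, and $\Gamma\tilde\phi=\tilde\phi$ on $Y_{r'}$.

The maps $w_{\phi_i}$ are $O(\varepsilon)$-close to $w_\phi$ in $C^1$. By compactness of $Y_r$, the following therefore holds for small $\varepsilon$. If $W$ is a composition of $n_0$ of these maps, and $y$ and its first $n_0-1$ successive images lie in $Y_r$, then $\|DW(y)\|\le e^{\eta n_0}$.

For $2\le l\le k+2$, formula \eqref{dl} gives
\[
D^l\phi_{i+1}=\chi\,T_{\phi_i}D^l\phi_i(w_{\phi_i})(Dw_{\phi_i})^{\otimes l}+R_{l,i},
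\]
where $R_{l,i}$ is bounded in terms of $\|\phi_i\|_{l-1}$ and $\|\psi\|_l$. Substitute this identity into itself $n_0$ times. Because of the factors $\chi$, the leading term vanishes unless the $n_0$ successive points lie in $Y_r$. Therefore
\[
\|D^l\phi_{i+n_0}\|_0\le(\theta e^{l\eta})^{n_0}\|D^l\phi_i\|_0+C,
\]
where $C$ depends on $\sup_j\|\phi_j\|_{l-1}$ and $\|\psi\|_l$, but not on $i$. Induction on $l$ shows that $\sup_i\|\phi_i\|_{k+2}<\infty$, and that $\sup_i\|\phi_i\|_k$ is bounded independently of $\varepsilon$. By interpolation, $\phi_i\to\tilde\phi$ in $C^{k+1}_b$ and $\|\tilde\phi-\phi\|_{k-1}\le C\varepsilon^{1/k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CM}]
We may assume that $\theta\|Dw_\phi\|^3$ is bounded by a constant less than $1$. By \eqref{dl}, the iterates $\Gamma^i0$ are then bounded in $C^3_b$. They converge to a fixed point $\phi^{(2)}\in C^2_b$ with $\|D\phi^{(2)}\|_0\le1/4$.

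Choose radii $\rho=r_2>r_3>\dots>\rho/2$. Lemma \ref{gain} gives, inductively, maps $\phi^{(k)}\in C^k_b$ with
\[
\Gamma\phi^{(k)}=\phi^{(k)}\ \text{ on } Y_{r_k},\qquad \|\phi^{(k+1)}-\phi^{(k)}\|_{k-1}\le2^{-k-2}.
\]
Their limit $\phi^{cs}$ is smooth and satisfies $\Gamma\phi^{cs}=\phi^{cs}$ on $Y_{\rho/2}$, so its graph is locally invariant. At $y=0$, formula \eqref{d1} reads $D\phi^{cs}(0)=A^{-1}D\phi^{cs}(0)A|_Y$. This forces $D\phi^{cs}(0)=0$.

The same argument for $F^{-1}$ gives a smooth center-unstable manifold. The two manifolds meet transversally in a smooth center manifold.
\end{proof}

\section{The $C^\infty$ version of Takens' theorem}

We now write points as $(z,x)\in E^c\oplus E^h$, with $x=(x_s,x_u)$. A map is \emph{flat} along a set if it vanishes there together with all its derivatives.

\subsection{A $C^\infty$ Belitskii--Samovol theorem}
For germs, results of the following kind are in \cite{BK,Ra}. We need one for systems, and prove it by the wave operator method of \cite{St,Ne}.

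\begin{prop}\label{flat}
If two systems $F_0,F_1$ preserve $\{x=0\}$ and $F_1-F_0$ is flat along this set, then they are smoothly conjugate.
\end{prop}

\begin{proof}
Cut off both $F_i-A$ with the same function, so that they have compact support and Lipschitz constant $\delta$. Let $\beta(x)$ be smooth for $x\ne0$ and homogeneous of degree zero, with $\beta=0$ for $|x_u|\ge2|x_s|$ and $\beta=1$ for $|x_s|\ge2|x_u|$. The map $R:=\beta\,(F_1-F_0)$ is smooth, flat along $\{x=0\}$, and $C\delta$-Lipschitz. For small $\delta$, the map $F_*:=F_0+R$ is thus a global diffeomorphism. The derivatives of order $k$ of the $n$-th iterates of $F_0^{\pm1},F_*^{\pm1},F_1^{\pm1}$ are bounded by $C_k^n$.

The map $R$ is supported in the cone $\mathcal C=\{|x_u|\le2|x_s|\}$. The normal component of $F_0-A$ is at most $\delta|x|$. Hence the complement of $\mathcal C$ is forward invariant under $F_0$, and in $\mathcal C$ the map $F_0$ contracts $|x_s|$ by a factor $\theta<1$. So if $F_0^n(z,x)\in\mathcal C$, its normal component is at most $3\theta^n|x|$.

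Put $H_n=F_*^{-n}\circ F_0^n$. Then
\[
H_{n+1}=F_*^{-n-1}\circ F_0^{n+1},\qquad H_n=F_*^{-n-1}\circ(F_0^{n+1}+R\circ F_0^n).
\]
By flatness of $R$, for all $k$, $q$ and $|x|\le1$,
\[
\|D^k(H_{n+1}-H_n)(z,x)\|\le C_{k,q}\,\tilde C_k^{\,n}\,\theta^{qn}|x|^q ,
\]
where $\tilde C_k$ does not depend on $q$. Taking $q$ large, we see that $H_n$ converges with all derivatives to a map $H$, and that $H-\Id$ is flat along $\{x=0\}$. The identity $H_n\circ F_0=F_*\circ H_{n+1}$ shows that $H$ conjugates $F_0$ and $F_*$.

Finally, $F_1-F_*$ is supported in $\{|x_s|\le2|x_u|\}$. The same argument in reversed time shows that $\lim F_1^n\circ F_*^{-n}$ conjugates $F_*$ and $F_1$.
\end{proof}

\subsection{Homological equations}
Let $w$ be a smooth diffeomorphism of $E^c$ over $\sigma$, and let $B_r=\{|z|\le r\}$. Let $V$ be a Euclidean vector bundle over $\Omega$. For $z\in E^c_\omega$, let $M(z):V_{\sigma\omega}\to V_\omega$ be invertible and smooth in $z$. On fiber maps $g:E^c\to V$ define
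\[
(\cT g)(z)=M(z)g(wz),\qquad\text{so that}\qquad (\cT^ng)(z)=M_n(z)g(w^nz),\quad n\in\Z .
\]

\begin{lm}\label{hom}
Suppose that
\begin{itemize}
\item[(a)] all exponents of ergodic measures of $w$ supported in $B_{4r}$ vanish;
\item[(b)] $\sup_{n\in\Z}|M_n(z)^*u|=\infty$ whenever $u\ne0$ and the full orbit of $z$ lies in $B_{4r}$.
\end{itemize}
Then for every smooth $f$ there is a smooth $g$ with $g-\cT g=f$ on $B_r$.
\end{lm}

\begin{proof}
We begin with the doubling argument of Ma\~n\'e \cite{Ma}. By (b) and compactness there is $N_0$ such that $\max_{|n|\le N_0}|M_n(z)^*u|\ge2|u|$ whenever $w^jz\in B_{4r}$ for $|j|\le N_0$. Apply this $i$ times, and put $N=iN_0$ and $\gamma=2^i$. Then
\begin{equation}\label{dbl}
\max_{|n|\le N}|M_n(z)^*u|\ge\gamma|u|\quad\text{if } w^jz\in B_{4r}\text{ for }|j|\le N .
\end{equation}
Fix $i$ so large that $\gamma\ge2(2N+1)$.

Choose smooth functions $\chi,\tilde\chi$ with values in $[0,1]$, where $\chi$ equals $1$ on $B_r$ and is supported in $B_{2r}$, while $\tilde\chi$ equals $1$ on $B_{3r}$ and is supported in $B_{4r}$. Let $\varpi\ge1$ be smooth, equal to $1$ on $B_{2r}$, and equal to a large constant outside $B_{3r}$. Put
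\[
c_n(z)=\varpi(w^nz)\prod_j\tilde\chi(w^jz),\qquad S(z)=\sum_{|n|\le N}c_n(z)^2M_n(z)M_n(z)^*,
\]
where $j$ runs over the integers strictly between $0$ and $n$. The term $n=0$ shows that $S$ is invertible.

We claim that $S(z)\ge\gamma^2\Id$ for $z\in B_{2r}$. If $w^jz\in B_{3r}$ for all $|j|\le N$, then all $c_n(z)\ge1$, and \eqref{dbl} applies. Otherwise, let $n$ be an exit time from $B_{3r}$ with $|n|$ minimal. Then $c_n(z)$ is the large constant, and we choose this constant so that the $n$-th term alone is at least $\gamma^2\Id$.

Given $f$, define $f_n$ for $|n|\le N$ by
\[
f_n(w^nz)=\chi(z)\,c_n(z)^2M_n(z)^*S(z)^{-1}f(z).
\]
Then $\chi f=\sum_n\cT^nf_n$. Since $\Id-\cT$ divides $\cT^n-\Id$, we get $\chi f-\sum_nf_n=(\Id-\cT)\mathcal Gf$, where $\mathcal Gf$ is a fixed finite sum of terms $\pm\cT^jf_n$. With $\cR f:=\chi\sum_nf_n$, it follows that
\begin{equation}\label{par}
f=(\Id-\cT)\mathcal Gf+\cR f\quad\text{on }B_r .
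\end{equation}

The operator $\cR$ has the form $\cR f=\sum_{|n|\le N}R_n\cdot(f\circ w^{-n})$, with smooth compactly supported coefficients $R_n$. If $R_n(w^nz)\ne0$, then $z$ and $w^nz$ lie in $B_{2r}$, the orbit between them lies in $B_{4r}$, and $c_n(z)\le1$. Moreover, for $z\in B_{2r}$,
\[
|c_nM_n^*S^{-1}u|^2\le\langle S^{-1}u,u\rangle\le\gamma^{-2}|u|^2 .
\]
Thus $\|R_n\|_0\le1/\gamma$.

Now $\cR^mf$ is a sum of $(2N+1)^m$ terms. Each is a product of $m$ factors $R_n\circ w^j$ and one factor $f\circ w^j$, with various $|j|\le Nm$. On the support of such a term, all the orbit segments involved lie in $B_{4r}$, so \eqref{sub} applies. A derivative of order $k$ leaves at least $m-k$ of the factors $R_n$ undifferentiated. Consequently, for every $\eta>0$ and $m\ge1$,
\[
\|\cR^mf\|_k\le C_{k,\eta,f}\,m^k\,2^{-m}e^{\eta m}.
\]
So $\sum_{m\ge0}\cR^mf$ is smooth. By \eqref{par}, $g=\mathcal G\sum_{m\ge0}\cR^mf$ is a solution.
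\end{proof}

\subsection{The $C^\infty$ Takens theorem}

\begin{thm}\label{TK}
A system satisfying {\rm(Z)} and {\rm(N)} is smoothly conjugate to a smooth system of the form \eqref{tnf}.
\end{thm}

\begin{proof}
Let $\phi^{cs},\phi^{cu}$ be given by Theorem \ref{CM}. In the coordinates $z$, $x_s-\phi^{cu}(z,x_u)$, $x_u-\phi^{cs}(x_s,z)$, the sets $\{x_s=0\}$ and $\{x_u=0\}$ are locally invariant. Therefore
\[
F(z,x)=\big(w(z)+O(|x|),\ \Lambda(z)x+O(|x|^2)\big),\qquad\Lambda=\diag(\Lambda_s,\Lambda_u).
\]
Let $G(z,x)=(w(z),\Lambda(z)x)$. Extend $w$ and $\Lambda$ to $E^c$ by a cut-off, and take $r$ so small that they are unchanged on $B_{4r}$ and that (Z) and (N) apply there. Over $K_\rho$ we have $\cE^c=E^c$, and projection along $E^c$ identifies $DF|_{\cE^h}$ with $\Lambda$.

We seek a formal solution of $F\circ H=H\circ G$ of the form
\[
H(z,x)=\Big(z+\sum_{p\ge1}h^c_p(z,x),\ x+\sum_{p\ge2}h_p^h(z,x)\Big),
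\]
where $h^c_p,h^h_p$ are homogeneous polynomials of degree $p$ in $x$. The terms of degree $p$ give
\begin{equation}\label{he}
h^c_p-Dw^{-1}\,h^c_p\circ G=f^c_p,\qquad h^h_p-\Lambda^{-1}\,h^h_p\circ G=f^h_p .
\end{equation}
Order the unknowns as $h^c_1,h^h_2,h^c_2,h^h_3,\dots$. Each right-hand side is then a polynomial in the earlier unknowns, evaluated at the same $z$, with smooth coefficients.

These equations have the form treated in Lemma \ref{hom}, and hypothesis (a) follows from (Z). The adjoint cocycles are those induced by $\Lambda$ and $Dw$ on $S^pE^h\otimes(E^c)^*$ and $S^pE^h\otimes(E^h)^*$. For $p\ge2$, hypothesis (b) is therefore (N). For $h_1^c$ it holds because, for small $r$, the bundle $E^s\otimes(E^c)^*$ is uniformly contracted and $E^u\otimes(E^c)^*$ is uniformly expanded. Hence all equations \eqref{he} can be solved on the same ball $B_r$.

By Borel's lemma there is a smooth $H$ with this Taylor series in $x$. It fixes $\{x=0\}$ pointwise, and $DH(0)$ is unipotent. So $H^{-1}\circ F\circ H-G$ is defined near the zero section and is flat along $\{x=0\}$. Proposition \ref{flat} completes the proof.
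\end{proof}

\begin{cor}\label{cor}
The conclusion of Theorem \ref{TK} holds if {\rm(NR)} and one of the following conditions are satisfied:
\begin{itemize}
\item[(i)] {\rm(U)};
\item[(ii)] {\rm(Z)}, and $d_s=0$ or $d_u=0$;
\item[(iii)] {\rm(Z)}, and for all $i$ the exponents on $\cE_i$ of all ergodic measures on $K_\rho$ lie in $[\log a_i,\log b_i]$.
\end{itemize}
\end{cor}

\begin{proof}
The bundle in (N) is the continuous invariant direct sum of the pieces $\bigotimes_iS^{m_i}\cE_i\otimes\cE_j^*$, with $\sum m_i=p$ and $j\in\{c,1,\dots,r\}$, where $\cE_c:=\cE^c$. It suffices to show that each piece is uniformly contracted or uniformly expanded.

In case (iii), all exponents on a given piece lie in a compact interval, which misses $0$ by (NR). Apply Lemma \ref{unif} to the cocycle or to its inverse. Case (i) is contained in (iii).

In case (ii), say $d_u=0$, and fix a small $\rho$. All pieces with $p$ large are uniformly contracted over $K_\rho$. Only finitely many pieces remain, and by (NR) each is uniformly contracted or expanded once $\rho$ is decreased enough.
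\end{proof}

By Remark \ref{red}, Theorem \ref{CM} and Corollary \ref{cor} prove that (A3) implies (A1) and (A2), and that (B2) implies (B1).

\section{Necessity of the conditions}

Let $w$ be as in the Main Theorem. We work on a small closed ball around $0\in\R^c$. All the obstructions below rest on one observation.

\begin{lm}\label{grow}
Let $t_i>0$ for $i\in\Z$, and suppose that $\sum_{|i|<l}t_i\le C(t_l+t_{-l})$ for all $l\ge1$. Then $t_l+t_{-l}$ grows at least exponentially.
\end{lm}

\begin{proof}
The sums $s_l=\sum_{|i|<l}t_i$ satisfy $s_{l+1}\ge(1+1/C)s_l$.
\end{proof}

The next lemma lets us prescribe infinitely many normal exponents at once.

\begin{lm}\label{tune}
Let $\nu_j\ne\delta_0$ be ergodic measures of $w$ whose supports shrink to $\{0\}$. Let $I$ be an open interval and $\Xi\subset\R$ a countable set. Suppose that $\Delta_j\subset\R$ meets every subinterval of $I$ of length $\varepsilon_j$, where $\varepsilon_j\to0$. Then there is a smooth real function $b$ with $b(0)\in I\setminus\Xi$ such that $\int b\,d\nu_j\in\Delta_j$ for infinitely many $j$.
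\end{lm}

\begin{proof}
Start with a constant $b_0\in I$. Suppose that $b_i$ is constant near $0$, with $b_i(0)\in I$, and has the required integrals for $i$ distinct measures already selected. These measures are mutually singular and do not charge $0$. They are therefore linearly independent on the smooth functions that vanish near $0$. Hence there is a smooth $\psi$, equal to $1$ near $0$, whose integral against each of them is zero.

For large $j$, the function $b_i+t\psi$ equals the constant $b_i(0)+t$ on $\supp\nu_j$. Choose $|t|\le3\varepsilon_j$ so that this constant lies in $\Delta_j$ and differs from the $(i+1)$-st element of $\Xi$. Select $\nu_j$, and put $b_{i+1}=b_i+t\psi$.

By taking $j$ large we can make $\|b_{i+1}-b_i\|_i$ as small as we wish. We can thus ensure that $b=\lim b_i$ is smooth and that $b(0)$ lies in $I\setminus\Xi$. Later corrections do not change the integrals already fixed.
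\end{proof}

\subsection{Center manifolds}

\begin{prop}\label{necA}
If {\rm(A3)} fails, then $w$ has an extension
\[
F(z,x)=\big(w(z),\ e^{b(z)+i\vartheta}x+f(w(z))\big),\qquad x\in\mathbb C,
\]
with no $C^\infty$ center manifold. Here $b$ is real with $b(0)\ne0$, $\vartheta\in\R$, and $f$ is flat at $0$.
\end{prop}

\begin{proof}
There are ergodic measures $\nu_j$, with supports $S_j$ shrinking to $\{0\}$, that have exponents $\kappa_j\ne0$. Since the eigenvalues of $Dw(0)$ have modulus one, $\kappa_j\to0$ and $\nu_j\neq\delta_0$. Passing to a subsequence, we may assume that the $\kappa_j$ have the same sign, and that either all $S_j$ are periodic orbits or none is. Apply Lemma \ref{tune} with $I=\pm(1,2)$ and $\Delta_j=\{2\kappa_j,4\kappa_j,\dots\}$. Along a further subsequence,
\begin{equation}\label{res}
\int b\,d\nu_j=k_j\kappa_j,\qquad k_j\text{ a positive even integer.}
\end{equation}
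Let $\mathcal F$ be the Fr\'echet space of smooth complex functions that are flat at $0$.

A $C^\infty$ center manifold is the graph of a smooth $\phi$ satisfying $\phi=e^{i\vartheta}(e^b\phi)\circ w^{-1}+f$ near $0$. Fix $j$, and drop it from the notation. Let $L(z)$ be the linear map that sends the $k$-jet of a function $\phi$ at $z$ to the $k$-jet of $(e^b\phi)\circ w^{-1}$ at $wz$. Let $Jf(z)$ denote the $k$-jet of $f$ at $z$. If a smooth center manifold exists and $j$ is large, then
\begin{equation}\label{jet}
g(wz)=e^{i\vartheta}L(z)g(z)+Jf(wz),\qquad z\in S,
\end{equation}
has a bounded solution, namely $g=J\phi$. It suffices to find $(\vartheta,f)$ for which \eqref{jet} has no bounded solution for any $j$.

Along an orbit $z_n=w^nz_0$ in $S$, call nonzero linear forms $u_n$ with $u_{n+1}L(z_n)=u_n$ a \emph{dual orbit}. For a solution of \eqref{jet} we have
\begin{equation}\label{tel}
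\sum_{n=s+1}^te^{-in\vartheta}u_n(Jf(z_n))=e^{-it\vartheta}u_t(g(z_t))-e^{-is\vartheta}u_s(g(z_s)).
\end{equation}
The jets of homogeneous polynomials $\Pi$ of degree $k$ form an invariant subbundle, on which $L$ acts by $\Pi\mapsto e^b\,\Pi\circ Dw^{-1}$.

\smallskip\noindent\emph{Periodic case.} Take $\vartheta=0$, and let $q$ be the period. Let $\ell$ be a complex eigen-covector of $Dw^q(z_0)$ whose eigenvalue has modulus $e^{q\kappa}$. By \eqref{res}, the polynomial $(\ell\bar\ell)^{k/2}$ is fixed by the product of $L$ along the orbit. Hence there is a $q$-periodic dual orbit. By \eqref{tel}, solvability requires $\sum_{n=1}^qu_n(Jf(z_n))=0$. The points $z_1,\dots,z_q$ are distinct and nonzero, so this defines a proper closed hyperplane of $\mathcal F$. By Baire's theorem, some $f$ avoids these hyperplanes for all $j$.

\smallskip\noindent\emph{Non-periodic case.} Let $Z_C\subset\R\times\mathcal F$ be the set of $(\vartheta,f)$ for which \eqref{jet} has a solution, not necessarily continuous, with $|g|\le C$. It is closed by Tychonoff's theorem. By Baire's theorem, it suffices to show that it has empty interior. Suppose it does not. By linearity in $f$, there is then an interval $I'$ with the following property: for each $f\in\mathcal F$, equation \eqref{jet} has solutions that are bounded uniformly in $\vartheta\in I'$.

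By Oseledets' theorem, at almost every point some covector $\ell$ has exponent $-\kappa$ under $\ell\mapsto\ell\circ Dw^{-1}$. By \eqref{res}, $\ell^k$ has exponent $0$ under $L$. So $0$ is also an exponent of the dual cocycle. Choose a non-periodic $z_0\in S$ and a dual orbit with
\begin{equation}\label{zero}
\tfrac1n\log|u_n|\to0\qquad(n\to\pm\infty).
\end{equation}
We may assume that $z_0$ is Birkhoff generic, in both time directions, for all sets of a countable base of the topology.

We now use an argument of Ingham \cite{In}. Take a smooth $\varrho\ge0$, supported in a subinterval of $I'$, with $\int\varrho=1$. Choose $N$ with $\sum_{|n|>N}|\hat\varrho(n)|\le1/2$. If the nonzero terms of a finite sequence $(c_n)$ are more than $N$ apart, then expanding the square gives
\begin{equation}\label{ing}
\int\varrho(\vartheta)\Big|\sum c_ne^{-in\vartheta}\Big|^2d\vartheta\ge\frac12\sum|c_n|^2 .
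\end{equation}
Let $U$ be a ball around $z_0$, not containing $0$, that is disjoint from its first $N$ images. Let $U'\ni z_0$ be a set of the base with closure in $U$. Choose finitely many $f\in\mathcal F$, supported in $U$, whose $k$-jets span all $k$-jets at each point of $\overline{U'}$. Apply \eqref{tel} and \eqref{ing} to each of them, and add the results:
\[
\sum_{s<n\le t,\ z_n\in U'}|u_n|^2\le C\big(|u_s|^2+|u_t|^2\big)\qquad\text{for all }s<t .
\]
Let $(n_i)_{i\in\Z}$ be the successive times at which $z_n\in U'$, with $n_0=0$. Since $\nu(U')>0$, we have $n_i=O(|i|)$. Lemma \ref{grow}, applied to $t_i=|u_{n_i}|^2$, now contradicts \eqref{zero}.
\end{proof}

This extension is of node type, and it is non-resonant because it has only one modulus $\mu_1\neq1$. A $C^\infty$ conjugacy to \eqref{tnf} would provide a $C^\infty$ center manifold. Hence each of (A1) and (A2) implies (A3), and Part A is proved.

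\subsection{Takens normal forms}

\begin{prop}\label{necB}
If {\rm(B2)} fails, then $w$ has a non-resonant extension, with three hyperbolic directions, that is not $C^\infty$ conjugate to any Takens normal form.
\end{prop}

\begin{proof}
There are ergodic measures $\nu_j\ne\delta_0$ with supports shrinking to $\{0\}$. Let $\Theta$ be the $\mathbb Q$-span of all their exponents; it is countable. Choose $\alpha_1<0<\alpha_2$ linearly independent over $\mathbb Q$ modulo $\Theta$. The set $\Delta=\{m_1\alpha_1+m_2\alpha_2:m_1,m_2\in\Z_{\ge1}\}$ is dense in $\R$. By Lemma \ref{tune} there is a smooth $b$ with $b(0)\notin\mathbb Q\alpha_1+\mathbb Q\alpha_2$ and $\int b\,d\nu_j\in\Delta$ for infinitely many $j$. The extension
\[
F(z,x)=\Big(w(z),\ e^{\alpha_1}x_1,\ e^{\alpha_2}x_2,\ e^{b(z)}x_3+\frac{x_1x_2}{(1-x_1)(1-x_2)}\Big)
\]
is non-resonant. Write $\Lambda(z)=\diag(e^{\alpha_1},e^{\alpha_2},e^{b(z)})$.

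Suppose that $F\circ H=H\circ G$, with $H$ smooth and $G$ a Takens normal form. Fix $\nu=\nu_j$ with very small support $S$ and with $\int b\,d\nu=\alpha:=m_1\alpha_1+m_2\alpha_2\in\Delta$. For $z\in S$, the $G$-orbit of $H^{-1}(z,0)$ stays near $0$, so $H^{-1}(z,0)=(\zeta(z),0)$.

The derivative $DH$ preserves the bundle $\cE^h$, which is characterized by growth rates and is vertical for both $F$ and $G$. We can therefore reparametrize $\xi\mapsto H(\zeta(z),\xi)$ linearly, obtaining maps $P_z(\xi)=(z,\xi)+O(|\xi|^2)$. Their Taylor coefficients are bounded on $S$, and
\begin{equation}\label{fib}
F\circ P_z=P_{wz}\circ\Lambda(z).
\end{equation}

The multiplier of a monomial $\xi^n$ under $\Lambda$ has exponent
\[
\lambda_n=(n_1+n_3m_1)\alpha_1+(n_2+n_3m_2)\alpha_2 .
\]
For $|n|\ge2$ we have $\lambda_n\notin\Theta\cup\{\alpha_1,\alpha_2\}$. Let $c_n(z)$ be the coefficient of $\xi^n$ in the center component of $P_z$. If the nonlinear coefficients of lower degree vanish $\nu$-almost everywhere, then \eqref{fib} gives $\Lambda(z)^nc_n(wz)=Dw(z)c_n(z)$ almost everywhere, where $\Lambda(z)^n$ denotes the multiplier of $\xi^n$. Thus $c_n$ is a bounded invariant section of a cocycle without zero exponents, and it vanishes almost everywhere. The same argument applies to the $x_1$- and $x_2$-components. By induction, for almost every $z$ the Taylor series of $P_z$ has the form $(z,\xi_1,\xi_2,*)$.

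Let $g(z)$ be the coefficient of $\xi_1^{m_1}\xi_2^{m_2}$ in the last component. By \eqref{fib},
\[
e^{\alpha}g(wz)=e^{b(z)}g(z)+1\quad\text{almost everywhere.}
\]
Along a generic orbit $(z_n)$, define $t_0=1$ and $t_{n+1}=e^{\alpha-b(z_n)}t_n$ for $n\in\Z$. Then
\[
t_{n+1}g(z_{n+1})-t_ng(z_n)=e^{-\alpha}t_{n+1}.
\]
Since $g$ is bounded, summation gives the hypothesis of Lemma \ref{grow}. But $\frac1n\log t_n\to0$ as $n\to\pm\infty$ by Birkhoff's theorem, which is a contradiction.
\end{proof}

Thus (B1) implies (B2). This completes the proof of the Main Theorem.

\subsection{The nonautonomous Sternberg theorem}
When there is no center direction, (N) is exactly the right non-resonance condition for a given linear part.

\begin{thm}\label{NS}
Let $(A_n)_{n\in\Z}$ and $(A_n^{-1})_{n\in\Z}$ be bounded, and suppose that $(A_n)$ has an exponential dichotomy. The following are equivalent:
\begin{itemize}
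\item[(i)] every uniformly smooth sequence $F_n(x)=A_nx+O(|x|^2)$ is conjugate to $(A_n)$ by a uniformly smooth sequence;
\item[(ii)] for every $p\ge2$, no sequence in the hull of $(A_n)$ has a nonzero bounded orbit in $S^p\R^d\otimes(\R^d)^*$.
\end{itemize}
\end{thm}

\begin{proof}
Here $K_\rho$ is the zero section, so (ii) is (N), and (i) follows from Theorem \ref{TK}.

Conversely, assume (i). Let $(f_n)$ be a bounded sequence of homogeneous polynomial maps of degree $p$, and let $(A_n+f_n)\circ H_n=H_{n+1}\circ A_n$. Composing with $DH_n(0)^{-1}$, we may assume that $DH_n(0)=\Id$. Suppose the lowest nonlinear term $h_n$ of $(H_n)$ has degree less than $p$. Then $h_{n+1}\circ A_n=A_nh_n$. The time-one maps of the vector fields $-h_n$ therefore conjugate $(A_n)$ to itself, and composing with them removes this term. After finitely many such steps, the terms of degree $p$ give a bounded solution of
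\[
h_{n+1}\circ A_n-A_nh_n=f_n .
\]
By the open mapping theorem, one can choose $\sup|h_n|\le C\sup|f_n|$. Passing to limits of shifts, the same holds for every sequence in the hull.

Let $(u_n)$ be a nonzero orbit as in (ii), regarded as a sequence of linear forms on polynomials. Then
\[
u_{n+1}(h_{n+1})-u_n(h_n)=u_{n+1}(f_n\circ A_n^{-1}).
\]
Choose a bounded sequence $(f_n)$ for which the right-hand side equals $|u_{n+1}|$. Summation gives the hypothesis of Lemma \ref{grow} for $t_n=|u_n|$, so $(u_n)$ is unbounded.
\end{proof}

For example, (ii) holds for $A_n=\diag(e^{-\tau_n},e^{\sqrt2\,\tau_n})$ with arbitrary $\tau_n\in[1,2]$. The spectral condition (NR) fails for this system as soon as its spectral intervals have positive length.

\section{Appendix: Vector fields}

\begin{thm}\label{VF}
Let $X$ be a $C^\infty$ vector field vanishing at $0$ whose time-one map satisfies {\rm(Z)}. Then $X$ has $C^\infty$ center-stable, center-unstable and center manifolds. If the time-one map also satisfies {\rm(N)}, then $X$ is $C^\infty$ conjugate to a field
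\[
\dot z=w(z),\qquad \dot x=\diag\big(\Lambda_s(z),\Lambda_u(z)\big)x .
\]
In particular, Corollary \ref{cor} holds for vector fields.
\end{thm}

We use the following case of \cite[Theorem 4.1]{HPS}. Let $W$ be a compact invariant $C^1$ manifold of a $C^l$ flow, $l\ge1$. Suppose that $W$ is \emph{$l$-normally expanded}: for some $t>0$ and at every point of $W$, the minimal expansion of the time-$t$ map on the normal bundle exceeds both $1$ and the $l$-th power of the norm of its tangential derivative. Then $W$ is $C^l$. Moreover, every $C^l$-close flow has an invariant manifold that is $C^l$-close to $W$ and contains all full orbits staying near $W$.

\begin{proof}
\emph{Invariant manifolds.} We replace Lemma \ref{gain} as follows. Write $X=(P,Q)$ on $Y\oplus E^u$ and $A_u=DX(0)|_{E^u}$, using an inner product in which $A_u$ is positive. Let $\phi$ be $C^k$, $k\ge2$, with $\phi(0)=0$ and $\|D\phi\|<1$ on a small ball $Y_r$, and suppose that $X$ is tangent to its graph over $Y_r$. Let $0\le\chi\le1$ be smooth, equal to $1$ on $Y_{r'}$ and supported in the interior of $Y_r$. Embed $Y_r$ in a torus, extend $\phi$ to the torus, and for $\psi$ close to $\phi$ put
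\[
X_\psi=\chi(y)X+(1-\chi(y))\,\big(0,\ A_u(x-\psi(y))\big).
\]
The graph $W$ of $\phi$ is a compact invariant manifold of $X_\phi$. Its normal cocycle is generated by $\chi\,(Q_x-D\phi\,P_x)+(1-\chi)A_u$, so it is uniformly expanding. The flow on $W$ is generated by $\chi Z$, where $Z(y)=P(y,\phi(y))$. As in Lemma \ref{gain}, (Z) implies that ergodic measures of $Z$ in $Y_r$ have no positive exponent.

We claim the same for an ergodic measure $\nu$ of $\chi Z$. If $\nu$ is a Dirac mass, then $D(\chi Z)=\chi DZ$ at that point, because $D\chi=0$ wherever $\chi=0$, and the claim follows. Otherwise $\chi>0$ almost everywhere, and the normalization of $\chi\nu$ is an ergodic measure of $Z$ supported in $Y_r$. Both flows have exponent $0$ along the line $\R Z$, by recurrence. Modulo this line, their derivative cocycles differ only by the time change. The remaining exponents are therefore multiplied by $\int\chi\,d\nu>0$, and the claim follows again.

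By Lemma \ref{unif}, $W$ is $l$-normally expanded for every $l$. Let $\psi$ be smooth and $C^k$-close to $\phi$. Then $X_\psi$ is smooth, and it has an invariant graph $\tilde\phi$ that passes through $0$ and is $C^k$-close to $\phi$. Being $(k+1)$-normally expanded is a $C^1$-open condition, so $\tilde\phi$ is $C^{k+1}$. Over $Y_{r'}$ we have $X_\psi=X$. Starting from a classical $C^2$ center-stable manifold, we now pass to the limit as in the proof of Theorem \ref{CM}, and then reverse time.

\smallskip\noindent\emph{Formal conjugacy.} After straightening the manifolds, $X$ has the form $(w(z)+O(|x|),\Lambda(z)x+O(|x|^2))$. Let $G$ be the field $(w(z),\Lambda(z)x)$, and let $\cT^t$ be the weighted shifts defined by its flow as in \eqref{he}. The equation $X\circ H=DH\cdot G$ reduces, in the same order as before, to equations $\frac{d}{dt}\cT^tg|_{t=0}=f$. Lemma \ref{hom} gives $g_1$ with $g_1-\cT^1g_1=f$ on $B_r$. Then $g=-\int_0^1\cT^tg_1\,dt$ is a solution on the same ball. Borel's lemma leaves a remainder that is flat along $\{x=0\}$.

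\smallskip\noindent\emph{Flat remainder.} Let $X_0,X_1$ be the two cut-off fields. Put $R=\beta\,(X_1-X_0)$ and $X_*=X_0+R$, with $\beta$ as in Proposition \ref{flat}, and denote the flows by $F_0^t,F_*^t,F_1^t$. For $H_t=F_*^{-t}\circ F_0^t$ we have
\[
\partial_tH_t=-(DF_*^{-t}\cdot R)\circ F_0^t .
\]
The cone argument of Proposition \ref{flat} shows that this decays faster than any exponential, together with all its derivatives. So $\lim_{t\to\infty}H_t$ conjugates $X_0$ and $X_*$. In the same way, $\lim_{t\to\infty}F_1^t\circ F_*^{-t}$ conjugates $X_*$ and $X_1$.
\end{proof}

\end{document}
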